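# The optimal delooping of fibers of partial totalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew and Stojanoska proved that for $m\le 2n+1$ the fiber of $\operatorname{Tot}_mX\to\operatorname{Tot}_nX$ depends only on $\Omega^{2n-m+2}X$, and is a $(2n-m+2)$-fold loop object. We show that when the primes less than $p$ are inverted, this number can be replaced by $n-\lceil (m-n-2)/(p-1)\rceil$. Their theorem is the case $p=2$. After looping once, the range extends from $m\le 2n+1$ to $m\le p(n-1)+3$. We prove that these bounds are optimal at every prime, even among functors that are not required to preserve limits.

## 1. Introduction

Let $\mathcal C$ be a pointed $\infty$-category with finite limits. For $X\in\operatorname{Fun}(\Delta,\mathcal C)$ put
$$F(X)=F_{n,m}(X)=\operatorname{fib}(\operatorname{Tot}_mX\to\operatorname{Tot}_nX).$$
Classically, $F_{m-1,m}(X)$ is the $m$-fold loop object of the $m$-th normalized term [BK, Ch. X]. We therefore assume $n\ge0$ and $m\ge n+2$ throughout.

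### Previous results

The best general result I know of is the following.

**Theorem (Mathew–Stojanoska [MS]).** *If $m\le 2n+1$, there is a limit-preserving functor $G$ with natural equivalences $F(X)\simeq G(\Omega^{k}X)\simeq\Omega^kG(X)$, where $k=2n-m+2$.*

Using cup products in stunted projective spaces, they observe that there is no delooping in general for $m\ge2n+2$. They do not determine whether the number $2n-m+2$ is optimal, and their $G$ is not explicit. Arone, Dwyer and Lesh [ADL] proved similar results for Taylor towers.

Related work on desuspension includes Klein's metastable obstruction, which vanishes when $2$ is inverted [Kl], and its recent development by Nervo [Ne]. Heuts [He, Theorem 0.4] showed that, after inverting $(p-1)!$, spaces with homotopy in degrees $[d,p(d-1)]$, $d\ge2$, are equivalent to spectral Lie algebras with homotopy in those degrees.

### New results

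Fix a prime $p$, and set
$$R=\mathbb Z[1/(p-1)!],\qquad \kappa=\kappa_p(n,m)=n-\left\lceil\frac{m-n-2}{p-1}\right\rceil .$$
Call $x\in\mathcal C$ *$R$-local* if multiplication by $(p-1)!$ on $\Omega^2x$ is an equivalence. Equivalently, $\pi_i\operatorname{Map}(c,x)$ is an $R$-module for all $c$ and all $i\ge2$. A diagram is $R$-local if its values are. This condition is closed under limits. It holds for $p$-local spaces, and it is vacuous when $p=2$.

**Theorem A.** *Suppose $\kappa\ge1$, that is, $m\le p(n-1)+3$. There is a functor $G\colon\operatorname{Fun}(\Delta,\mathcal C)\to\mathcal C$, built from finite limits and hence limit-preserving, with the following equivalences, natural in $R$-local $X$.*

1. *If $m\le2n+1$, then $F(X)\simeq G(\Omega^\kappa X)\simeq\Omega^\kappa G(X)$.*
2. *With no further condition on $m$, $\ \Omega F(X)\simeq G(\Omega^{\kappa+1}X)\simeq\Omega^{\kappa+1}G(X)$.*

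**Theorem B.** *Let $\mathcal C=\mathcal S_*$ be the $\infty$-category of pointed spaces.*

1. *If $k>\max(\kappa,0)$, there is no functor $G$, limit-preserving or not, such that $F(X)\simeq G(\Omega^kX)$ naturally in $R$-local $X$. Nor is there one such that $\Omega F(X)\simeq G(\Omega^{k+1}X)$.*
2. *If $m\ge2n+2$, there is no functor $G$ such that $F(X)\simeq G(\Omega X)$ naturally in $R$-local $X$.*

*Both statements remain true if one considers only those $X$ whose terms are products of mod $p$ Eilenberg–Mac Lane spaces.*

We have $\kappa_2=2n-m+2$. So Theorem A contains the theorem of [MS], and Theorem B shows that their number cannot be raised without a hypothesis on $X$.

For odd $p$, we have $\kappa_p>\kappa_2$ whenever $m\ge n+4$. For example, when $(n,m)=(100,201)$, [MS] gives one delooping. The optimal number is $50$ once $2$ is inverted, and $75$ once $6$ is inverted.

In §6 we also give an explicit formula for $G$ when $p=2$.

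Part (2) of Theorem A extends the range in $m$. If $X=\Omega Z$ with $Z$ an $R$-local cosimplicial object, it gives $F(X)\simeq G(\Omega^\kappa X)$ for all $m\le p(n-1)+3$. This applies to the underlying cosimplicial space of any cosimplicial spectrum on which $(p-1)!$ is invertible.

The theorem also controls the maps in the tower. Let $\operatorname{cosk}_iX$ be the right Kan extension of $X|_{\Delta^{\le i}}$. Then $F_{n,i}(X)\simeq F_{n,m}(\operatorname{cosk}_iX)$ for $n\le i\le m$, and $\operatorname{cosk}_i$ commutes with $\Omega$. So Theorem A applies to the whole tower $F_{n,m}\to\dots\to F_{n,n+1}$ at once. In particular, for $X=\Omega Z$ as above and $s\ge2$, the problem of lifting a point of $F_{s-1,s}(X)$ to $F_{s-1,s+r}(X)$ depends only on $\Omega X$ when $r\le(p-1)(s-2)+1$. The corresponding range for Bousfield–Kan differentials in [MS] is $r\le s-1$.

### Sources of the methods

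The reduction in §2 is from [MS]. Proposition 3.2 plays the role of the free Lie algebra functor in Heuts's theorem, in the same range; we prove it directly. The cell-lifting argument in §4 is of a classical type (compare [BH], [Kl]). Natural splittings of loop suspensions by idempotents are studied in [SW]. The use of partition posets in §5 is suggested by Goodwillie calculus [AM], [He].

**Conventions.** Put
$$a=n+1,\qquad \ell=m-n-1\ge1.$$
A map is $j$-connected if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$. A subscript $R$ denotes localization of a spectrum or of a simply connected space. Connectivity and localization of diagrams are meant objectwise. Natural maps are morphisms in functor $\infty$-categories.

## 2. Reduction to a finite diagram

Let $P$ be the poset of nonempty subsets of $[m]=\{0,\dots,m\}$. For $\sigma\in P$ and a pointed space $K$, let $K_\sigma\colon P\to\mathcal S_*$ have value $K$ on the sets containing $\sigma$, and value $*$ elsewhere. Then $\operatorname{Map}(K_\sigma,Z)\simeq\operatorname{Map}_*(K,Z(\sigma))$.

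Attaching a *$j$-cell at $\sigma$* means forming a pushout along $(S^{j-1})_\sigma\to(D^j)_\sigma$. If $A$ is built from cells of dimension at most $j$, then maps out of $A$ lift through $j$-connected maps, by induction on the cells.

Call a diagram $A\colon P\to\mathcal S_*$ *finite* if it is built from the diagrams $(S^0)_\sigma$ by finite colimits. For finite $A$ and $Z\colon P\to\mathcal C$, the weighted limit $\{A,Z\}\in\mathcal C$ is defined by
$$\operatorname{Map}(c,\{A,Z\})\simeq\operatorname{Map}(A,\operatorname{Map}(c,Z)).$$
It is built from $Z$ by finite limits, and
$$\{\Sigma A,Z\}\simeq\Omega\{A,Z\}\simeq\{A,\Omega Z\}.$$

Let $\Delta^\sigma$ be the geometric simplex with vertex set $\sigma$, and define
$$T(\sigma)=\Delta^\sigma/\operatorname{sk}_n\Delta^\sigma .$$
Each $T(\sigma)$ is equivalent to a finite wedge of $a$-spheres, possibly empty. The diagram $T$ has one $(|\sigma|-1)$-cell at each $\sigma$ with $|\sigma|\ge n+2$. Its cells therefore have dimensions $a,\dots,m$.

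Regarding subsets as ordered sets gives a functor $P\to\Delta^{\le m}$. Let $\widetilde X\colon P\to\mathcal C$ be the restriction of $\operatorname{fib}(X\to\operatorname{cosk}_nX)$ along this functor. It is built from $X$ by finite limits, since each term of $\operatorname{cosk}_nX$ is a limit over a finite poset of surjections. In particular, $\widetilde X$ is $R$-local if $X$ is.

**Lemma 2.1.** *There is a natural equivalence $F(X)\simeq\{T,\widetilde X\}$.*

*Proof.* Restriction along $P\to\Delta^{\le m}$ does not change limits [Lu, Lemma 1.2.4.17]. Also $\operatorname{Tot}_m\operatorname{cosk}_nX\simeq\operatorname{Tot}_nX$. Hence
$$F(X)\simeq\lim\nolimits_P\widetilde X\simeq\{\Delta^{(-)}_+,\widetilde X\}.$$
The diagram $(\operatorname{sk}_n\Delta^{(-)})_+$ is built from cells at sets $\sigma$ with $|\sigma|\le n+1$, and $\widetilde X(\sigma)\simeq*$ for these sets. Its weighted limit is therefore trivial. Now use the cofiber sequence $(\operatorname{sk}_n\Delta^{(-)})_+\to\Delta^{(-)}_+\to T$. ∎

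**Lemma 2.2.** *Let $A,B$ be finite diagrams of simply connected spaces with $A_R\simeq B_R$. Then $\{A,Z\}\simeq\{B,Z\}$, naturally in $R$-local $Z$.*

*Proof.* The simply connected cover $Z_c$ of $\operatorname{Map}(c,Z)$ is a diagram of $R$-local spaces. So
$$\operatorname{Map}(A,\operatorname{Map}(c,Z))\simeq\operatorname{Map}(A,Z_c)\simeq\operatorname{Map}(A_R,Z_c),$$
naturally in $c$ and $Z$. The same holds for $B$, and the Yoneda lemma applies. ∎

It remains to desuspend $T$, or $\Sigma T$, up to $R$-localization.

## 3. Making wedges of spheres functorial in stable maps

In this section, fix $d\ge2$ and put $b=p(d-1)+2$. For $\lambda\in\mathbb Z$ let
$$f_\lambda(t)=\prod_{w=2}^{p-1}(t-\lambda^w).$$

**Lemma 3.1.** *Let $p$ be odd. Let $W$ be a finite wedge of $d$-spheres, and let $\psi_\lambda\colon W\to W$ have degree $\lambda$ on each sphere. The stabilization map*
$$\pi_i(W)\otimes R\to\pi_i^s(W)\otimes R$$
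*is surjective for $i\le b-1$. For $i\le b-2$, its kernel is annihilated by $f_\lambda(\psi_{\lambda*})$.*

*Proof.* Tensor all groups with $R$, which contains $1/2$. We use four classical facts.

* (Hilton [Hi].) The group $\pi_iW$ is the direct sum of the groups $\pi_iS^{w(d-1)+1}$, included by composition with the basic Whitehead products of weights $w\ge1$.
* (Serre [Se].) For $e$ even, $(\beta,\gamma)\mapsto\Sigma\beta+[\iota,\iota]\circ\gamma$ is an isomorphism $\pi_{i-1}S^{e-1}\oplus\pi_iS^{2e-1}\to\pi_iS^e$.
* (Serre [Se].) For $e$ odd and $q$ an odd prime, $S^e\to\Omega^\infty\Sigma^\infty S^e$ is $q$-locally $(q(e+1)-3)$-connected.
* For $e$ odd, $S^e[1/2]$ is an H-space [Ad]. So a self-map of degree $\mu$ acts on its homotopy groups as multiplication by $\mu$.

The first two facts give a decomposition $\pi_iW=I\oplus J$, as follows. The group $I$ has one summand for each sphere of $W$. This summand is $\pi_iS^d$ if $d$ is odd, and $\Sigma\pi_{i-1}S^{d-1}$ if $d$ is even. The group $J$ is generated by composites $\omega\circ\alpha$, where $\omega$ is an iterated Whitehead product of weight $w\ge2$, and $\alpha\in\pi_iS^{w(d-1)+1}$ is either a suspension or a class on an odd sphere.

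By the third fact, $I\to\pi_i^sW$ is bijective for $i\le pd-3$ and surjective for $i\le pd-2$, for either parity of $d$. Since $p\ge3$, we have $b-1\le pd-2$. The group $J$ maps to zero, because Whitehead products suspend to zero. This proves surjectivity, and shows that the kernel is $J$ for $i\le b-2$.

Bilinearity gives $\psi_\lambda\circ\omega=\lambda^w\omega$. By the condition on $\alpha$, it follows that $\psi_{\lambda*}(\omega\circ\alpha)=\lambda^w(\omega\circ\alpha)$. If $i\le b-2=p(d-1)$ and $\alpha\ne0$, then $w(d-1)+1\le p(d-1)$, so $w\le p-1$. ∎

Let $\mathcal W$ be the full subcategory of spectra spanned by the finite wedges of $d$-spheres.

**Proposition 3.2.** *There is a functor $Y$ from $\mathcal W$ to $(d-1)$-connected $R$-local pointed spaces, with a natural map $Y(E)\to\Omega^\infty E_R$ that is bijective on $\pi_d$, such that*
$$H_i(Y(E);R)=0\qquad\text{for }d<i<b .$$

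*Proof.* If $p=2$, then $b=2d$, and $Y=\Omega^\infty$ works by the Freudenthal theorem.

Let $p$ be odd, and take homology with coefficients in $R$. For $d+1\le r\le b$ we construct functors $Y_r$ to $(d-1)$-connected $R$-local spaces, with natural maps $Y_r(E)\to\Omega^\infty E_R$, such that:

* (i) the map is bijective on $\pi_i$ for $i=d$ and for $i\ge r-1$;
* (ii) $H_iY_r=0$ for $d<i<r$.

Start with $Y_{d+1}(E)=\Omega^\infty E_R$. Suppose $Y_r$ is given, with $r\le b-1$. Consider the functors $V=H_dY_r$ and $M=H_rY_r$ from $\mathcal W$ to $R$-modules.

Smashing with the degree $\lambda$ self-map of the sphere spectrum is a natural endomorphism of the identity of $\mathcal W$. It induces an endomorphism $\psi_\lambda$ of every functor on $\mathcal W$, and these endomorphisms commute with all natural transformations. On $V(E)=\pi_dE\otimes R$, the endomorphism $\psi_\lambda$ is multiplication by $\lambda$.

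*Step 1: $f_\lambda(\psi_\lambda)$ annihilates $M$.* Write $E=\Sigma^\infty W$ with $W$ a wedge of $d$-spheres. By (i), the stabilization map lifts to a map $W_R\to Y_r(E)$. This lift commutes with $\psi_\lambda$ up to homotopy, since that can be checked on $\pi_d$. By (ii), the pair $(Y_r(E),W_R)$ is $(r-1)$-connected. We obtain maps
$$M(E)\cong H_r(Y_r(E),W_R)\cong\pi_r(Y_r(E),W_R)\xrightarrow{\ \partial\ }\pi_{r-1}W_R,$$
all compatible with $\psi_\lambda$.

By (i) and Lemma 3.1, $\pi_rW_R\to\pi_rY_r(E)$ is surjective. So $\partial$ is injective. By (i), its image is the kernel of stabilization on $\pi_{r-1}W_R$. Lemma 3.1 now proves the claim.

This argument shows two further things. The Hurewicz map $\pi_rY_r\to M$ is zero, since $H_rW=0$. Also $M=0$ if $r=d+1$.

*Step 2: there is a natural map $Y_r\to K(M,r)$ inducing the identity on $H_r$.* In $\operatorname{Fun}(\mathcal W,D(R))$, the truncated reduced chains fit in a cofiber sequence
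$$M[r]\to\tau_{\le r}\widetilde C_*(Y_r)\to V[d]\xrightarrow{\ \theta\ }M[r+1].$$
Endomorphisms of $V[d]$ and of $M[r+1]$ are determined up to homotopy by their effect on homology. Since $\theta$ commutes with $\psi_\lambda$, Step 1 gives
$$f_\lambda(\lambda)\,\theta=\theta\circ f_\lambda(\psi_\lambda)=f_\lambda(\psi_\lambda)\circ\theta=0 .$$
The maximal ideals of $R$ are generated by the primes $q\ge p$. If $\lambda$ is a primitive root modulo such a $q$, then
$$f_\lambda(\lambda)=\prod_{w=2}^{p-1}\lambda(1-\lambda^{w-1})$$
is prime to $q$. So the integers $f_\lambda(\lambda)$ generate the unit ideal of $R$, and $\theta=0$.

The sequence therefore splits. This gives a map $\widetilde C_*(Y_r)\to M[r]$ inducing the identity on $H_r$. Its adjoint is the required map.

*Step 3.* Let $Y_{r+1}$ be the fiber of $Y_r\to K(M,r)$. This map is zero on $\pi_r$, so passing to the fiber changes only $\pi_{r-1}$. If $r=d+1$, it changes nothing. Hence $Y_{r+1}$ is $(d-1)$-connected and $R$-local, and it satisfies (i).

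Since $d\ge2$, the Serre exact sequence includes
$$0=H_{r+1}K(M,r)\to H_rY_{r+1}\to H_rY_r\xrightarrow{\cong}H_rK(M,r)\to H_{r-1}Y_{r+1}\to H_{r-1}Y_r\to0,$$
and lower homology is unchanged. This gives (ii).

Finally, put $Y=Y_b$. ∎

## 4. Proof of Theorem A

Assume $\kappa\ge1$. Then $n\ge1$ and $a\ge2$. Put
$$d=a-\kappa=1+\left\lceil\frac{\ell-1}{p-1}\right\rceil,\qquad b=p(d-1)+2 .$$
Since $\ell-1\le(p-1)(d-1)$, we have
$$d+\ell\le b.\tag{1}$$

**Proposition 4.1.** *There is a finite diagram $A\colon P\to\mathcal S_*$, with cells in dimensions $d,\dots,d+\ell$, such that $(\Sigma^\infty\Sigma^\kappa A)_R\simeq(\Sigma^\infty T)_R$.*

*Proof.* The diagram $E=\Sigma^{-\kappa}\Sigma^\infty T$ has a cell filtration
$$0=E_{d-1}\to E_d\to\dots\to E_{d+\ell}=E.$$

If $d=1$, then $\ell=1$. Let $A_1$ be the wedge of $1$-cells with $\Sigma^\infty A_1=E_1$. The maps $\pi_1A_1(\sigma)\to\pi_1E_1(\sigma)$ are surjective, so the attaching maps of the $2$-cells lift. This produces $A$.

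Now let $d\ge2$. The diagram $E$ takes values in $\mathcal W$. Write $Y$ for its composite with the functor of Proposition 3.2. The map $\Sigma^\infty Y\to E_R$ is bijective on $H_i(-;R)$ for $i<b$. It is surjective for $i=b$, since the target has no homology in that degree.

We construct inductively finite diagrams $A_j$ with cells in dimensions $d,\dots,j$, maps $A_j\to Y$, and equivalences $(\Sigma^\infty A_j)_R\simeq(E_j)_R$ over $E_R$. Start with $A_{d-1}=*$.

Suppose $A_{j-1}$ is given, with $j\le d+\ell$. Then $j\le b$ by (1). At every object of $P$, the map
$$H_i(Y,A_{j-1};R)\to H_i(E,E_{j-1};R)$$
is bijective for $i<b$ and surjective for $i=b$. Its target vanishes for $i<j$. So $(Y,(A_{j-1})_R)$ is a $(j-1)$-connected pair of simply connected spaces, and the Hurewicz theorem gives
$$\pi_j(Y,A_{j-1})\otimes R\cong H_j(Y,A_{j-1};R)\twoheadrightarrow H_j(E,E_{j-1};R)\cong\pi_j(E_R,(E_{j-1})_R).$$

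A $j$-cell of $E$ at $\sigma$ determines an element of the last group, evaluated at $\sigma$. After multiplication by a unit of $R$, this element lifts to $\pi_j(Y(\sigma),A_{j-1}(\sigma))$. Use the lift to attach a $j$-cell at $\sigma$ to $A_{j-1}$ and to extend the map to $Y$. Doing this for each $j$-cell defines $A_j$.

A cell attachment in diagrams of $R$-local spectra over $E_R$ is determined by its relative homotopy class. Multiplying that class by a unit gives an equivalent attachment. So $(\Sigma^\infty A_j)_R\simeq(E_j)_R$ over $E_R$.

Take $A=A_{d+\ell}$. ∎

Define
$$G(X)=\{A,\widetilde X\},\qquad T'=\Sigma^\kappa A .$$
Then
$$\{T',\widetilde X\}\simeq G(\Omega^\kappa X)\simeq\Omega^\kappa G(X).$$
The diagram $T'$ has cells in dimensions $a,\dots,m$. Both $T'$ and $T$ are simply connected, and their reduced $R$-homology is concentrated in degree $a$. Proposition 4.1 gives a map
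$$u\colon T'\to\Omega^\infty\Sigma^\infty T_R$$
that is bijective on $H_a(-;R)$.

*Proof of Theorem A(1).* By the Freudenthal theorem, $T_R\to\Omega^\infty\Sigma^\infty T_R$ is $(2a-1)$-connected. Since $m\le2a-1$, the map $u$ lifts to a map $T'\to T_R$. The lift is bijective on $H_a(-;R)$, so $T'_R\simeq T_R$. Apply Lemmas 2.1 and 2.2. ∎

For part (2), the following lemma replaces the Freudenthal theorem.

**Lemma 4.2.** *There is a diagram $L$ of $(2a-1)$-connected spectra and a $(pa-1)$-connected map of diagrams*
$$h\colon\Omega\Sigma T_R\to\Omega^\infty\Sigma^\infty T_R\times\Omega^\infty L .$$

*Proof.* We first recall some algebra. Let $V$ be a graded vector space over a field in which $w!$ is invertible. Give the tensor algebra on $V$ the coproduct for which $V$ is primitive. The Dynkin element $e_w\in\mathbb Z[1/w][\Sigma_w]$ acts on $V^{\otimes w}$, with Koszul signs, by
$$x_1\otimes\dots\otimes x_w\mapsto\tfrac1w[\dots[x_1,x_2],\dots,x_w].$$
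It is idempotent, and its image $\operatorname{Lie}_wV$ is the space of primitives of weight $w$. Moreover, $V^{\otimes w}$ is isomorphic to the weight $w$ part of the free graded-commutative algebra on $\bigoplus_{j\le w}\operatorname{Lie}_jV$. These are the Dynkin–Specht–Wever, Friedrichs and Poincaré–Birkhoff–Witt theorems. In weight $w$ they follow from identities in $\mathbb Z[1/w!][\Sigma_w]$; see [Re, Chs. 1 and 3].

The James construction $JT\simeq\Omega\Sigma T$ has natural James–Hopf maps $JT\to J(T^{\wedge w})$ [Ja]. On the $w$-th James filtration, such a map is the quotient map to $T^{\wedge w}$. Stabilizing gives maps $\Omega\Sigma T\to\Omega^\infty\Sigma^\infty T^{\wedge w}$.

For $1\le w<p$, let $L_w$ be the mapping telescope of $e_w$ acting on the diagram $(\Sigma^\infty T^{\wedge w})_R$. Its values are finite wedges of $R$-local $wa$-spheres, and $L_1=\Sigma^\infty T_R$. Put $L=\bigoplus_{2\le w<p}L_w$. The James–Hopf maps together give
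$$h\colon\Omega\Sigma T_R\to\Omega^\infty\Big(\bigoplus_{1\le w<p}L_w\Big).$$

Evaluate at an object of $P$. Take homology with coefficients in $\mathbb Q$ or in $\mathbb F_q$ for a prime $q\ge p$, and put $V=\widetilde H_aT$. The homology of the source is the tensor algebra on $V$, with $V$ primitive.

In degrees less than $pa$, the homology of the target has the same dimensions as the free graded-commutative algebra on $\bigoplus_{w<p}\operatorname{Lie}_wV$. This follows from the Snaith splitting into extended powers [Sn]: the $j$-th extended power is $(ja-1)$-connected, and $j!$ is invertible for $j<p$. So source and target have equal finite dimension in each degree less than $pa$.

The composite of $h_*$ with the homology suspension to $H_*L_w$ is $e_w$ on $V^{\otimes w}$. Hence $h_*$ is injective on primitives of degree less than $pa$. Since $h_*$ is a map of connected coalgebras, a nonzero element of least degree in its kernel is primitive. So $h_*$ is injective, and therefore bijective, in degrees less than $pa$.

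Both spaces are simply connected, $R$-local and of finite type over $R$. It follows that $h$ is $(pa-1)$-connected. ∎

*Proof of Theorem A(2).* We have $m\le p(n-1)+3=pa-2p+3\le pa-1$. So $(u,0)$ lifts through $h$ to a map $T'\to\Omega\Sigma T_R$, which is bijective on $H_a(-;R)$. Its adjoint gives $(\Sigma T')_R\simeq(\Sigma T)_R$. By Lemmas 2.1 and 2.2,
$$\Omega F(X)\simeq\{\Sigma T,\widetilde X\}\simeq\{\Sigma^{\kappa+1}A,\widetilde X\}\simeq G(\Omega^{\kappa+1}X).\qquad∎$$

## 5. Proof of Theorem B

In this section, $\widetilde C$ denotes reduced chains with coefficients in $\mathbb F_p$. It is left adjoint to the underlying space functor $\Omega^\infty\colon D(\mathbb F_p)\to\mathcal S_*$, and it takes smash products to tensor products.

The plan is as follows. A factorization of $F$ through $\Omega^k$ gives coherent diagonal maps on a $k$-fold desuspended chain complex. If $k$ is too large, the equivariant $p$-fold diagonal must vanish. This contradicts the following form of the identity $P^0=\mathrm{id}$ for Steenrod operations.

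**Lemma 5.1.** *Let $Z$ be a pointed space and let $0\ne z\in\widetilde H_d(Z;\mathbb F_p)$. Then the composite*
$$\mathbb F_p[d]\xrightarrow{z}\widetilde C(Z)\xrightarrow{\mathrm{diag}}\widetilde C(Z^{\wedge p})^{hC_p}$$
*is not null.*

*Proof.* For $d=0$, the diagonal is already injective on $\widetilde H_0$.

Let $d\ge1$. Choose a cohomology class that is nonzero on $z$. By naturality we may assume $Z=K(\mathbb F_p,d)$. Then $z$ is represented by a map $S^d\to Z$. The map $\widetilde C(S^d)\to\widetilde C(Z)$ has a retraction, so its $p$-th tensor power has an equivariant retraction. We may therefore assume $Z=S^d$.

The diagonal of $S^d$ is the $d$-fold suspension of the inclusion $S^0\to S^{d\bar\rho}$, where $\bar\rho$ is the reduced real regular representation of $C_p$. The class in question is thus the Euler class of $d\bar\rho$ in $H^{d(p-1)}(BC_p;\mathbb F_p)$.

For odd $p$, the representation $\bar\rho$ is a sum of nontrivial complex characters. For $p=2$, it is the sign representation. In both cases the Euler class is a nonzero multiple of a power of the polynomial generator. ∎

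### Proof of Theorem B(1)

A factorization through $\Omega^k$ gives one through each smaller power of $\Omega$. So we may assume $k=\max(\kappa,0)+1$. In this proof, put $d=a-k$. Then
$$0\le d\le n-\kappa=\left\lceil\frac{\ell-1}{p-1}\right\rceil .$$
It follows that
$$(w-1)(d-1)\le\ell-2\qquad\text{for }2\le w\le p.\tag{2}$$
Indeed, if $d\ge1$, the left side is at most $(p-1)(d-1)<\ell-1$. If $d=0$, it is at most $-1$.

Let $\mathcal D=\operatorname{Fun}(\Delta,D(\mathbb F_p))$, with the objectwise tensor product. Suppose that $G$ is a functor with
$$F(\Omega^\infty M)\simeq G(\Omega^k\Omega^\infty M),\quad\text{naturally in }M\in\mathcal D.\tag{3}$$
Either equivalence in Theorem B(1) implies (3). For the second one, take $X=\Omega^\infty(M[1])$. We derive a contradiction from (3).

On pointed cosimplicial spaces, $F$ is corepresented by $\operatorname{sk}_m\Delta^\bullet/\operatorname{sk}_n\Delta^\bullet$. Put
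$$C=\widetilde C(\operatorname{sk}_m\Delta^\bullet/\operatorname{sk}_n\Delta^\bullet)[-k]\in\mathcal D .$$
Applying (3) to $M[k]$ gives a natural equivalence
$$G(\Omega^\infty M)\simeq\operatorname{Map}_{\mathcal D}(C,M).\tag{4}$$

**Step 1: $C$ is a limit of chains on cosimplicial spaces, and tensor powers preserve this limit.**

Let $\mathcal D_0\subset\mathcal D$ be the full subcategory of diagrams with countable homology groups. Let $\mathcal K$ be the full subcategory of pointed cosimplicial spaces spanned by the $\Omega^\infty M$ with $M\in\mathcal D_0$. Both are essentially small. We have $C\in\mathcal D_0$. Also $\widetilde C(\mathcal K)\subset\mathcal D_0$, because a space with countably many components and countable homotopy groups has countable homology.

Let $\mathcal J$ be the $\infty$-category of pairs $(Z,x)$ with $Z\in\mathcal K$ and $x\in G(Z)$. Like any functor from $\mathcal K$ to spaces, $G|_{\mathcal K}$ is the colimit over $\mathcal J^{\mathrm{op}}$ of the functors $\operatorname{Map}(Z,-)$. Precomposing with $\Omega^\infty$ and using (4), we obtain
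$$\operatorname{Map}(C,-)\simeq\operatorname*{colim}_{(Z,x)\in\mathcal J^{\mathrm{op}}}\operatorname{Map}(\widetilde C(Z),-)\quad\text{in }\operatorname{Fun}(\mathcal D_0,\mathcal S).\tag{5}$$
By the Yoneda lemma, this comes from a cone of maps $C\to\widetilde C(Z)$. We draw two consequences.

First, evaluate (5) at $C$. The class of the identity comes from some term of the colimit. So for some $(Z_0,x_0)$, the map $C\to\widetilde C(Z_0)$ has a retraction.

Second, map (5) into any functor $\Psi\colon\mathcal D_0\to\mathcal S$. The Yoneda lemma gives $\Psi(C)\simeq\lim_{\mathcal J}\Psi(\widetilde C(Z))$. Taking $\Psi(M)=\operatorname{Map}(M',M^{\otimes w})$ for all $M'\in\mathcal D$, we find
$$C^{\otimes w}\simeq\lim\nolimits_{\mathcal J}\widetilde C(Z)^{\otimes w}\quad\text{in }\mathcal D.\tag{6}$$

**Step 2: a nonzero class.**

Let $\mathcal E$ be the opposite of the category of nonempty finite sets and surjections. Let $\mathcal E_w\subset\mathcal E$ be the full subcategory of sets $S$ with $2\le|S|\le w$. In particular, $\mathcal E_1$ is empty.

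Diagonal maps make $S\mapsto Z^{\wedge S}$ a functor on $\mathcal E$. Define functors on $\mathcal E$ by
$$B(S)=\lim\nolimits_{\mathcal J}\widetilde C(Z^{\wedge S}),\qquad \Phi(S)=\operatorname{map}_{\mathcal D}(C,B(S)),$$
where $\operatorname{map}$ is the mapping spectrum. Write $B(w)$ and $\Phi(w)$ for the values on a $w$-element set. By (6), $B(w)\simeq C^{\otimes w}$.

The one-element set is initial in $\mathcal E$. So the equivalence $C\to B(1)$ defines a class in $\pi_0\lim_{\mathcal E}\Phi$. Let
$$\delta\in\pi_0\lim\nolimits_{\mathcal E_p}\Phi$$
be its restriction.

Restrict $\delta$ further along $BC_p\to\mathcal E_p$, and project from $B$ to the term indexed by $(Z_0,x_0)$. The result is the composite
$$C\to\widetilde C(Z_0)\xrightarrow{\mathrm{diag}}\widetilde C(Z_0^{\wedge p})^{hC_p}.$$
In cosimplicial degree $a$, the source is $\widetilde C(S^a)[-k]=\mathbb F_p[d]$, and the first map is split injective. By Lemma 5.1, the composite is not null. Hence $\delta\ne0$.

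**Step 3: $\pi_i\Phi(w)=0$ for $2\le w\le p$ and $i\ge w-2$.**

Consider the cosimplicial vector space $V^s=H_a(\Delta^s,\operatorname{sk}_n\Delta^s;\mathbb F_p)$. It is the cokernel of the boundary map $N_{a+1}(\Delta^\bullet)\to N_a(\Delta^\bullet)$ of normalized chains.

The cosimplicial vector space $N_j(\Delta^\bullet)$ corepresents the $j$-th term of the normalized cochain complex. So $V$ corepresents normalized $a$-cocycles. By the Dold–Kan correspondence, the normalized complex of $V$ is $\mathbb F_p$ in degree $a$. By the Eilenberg–Zilber theorem, $N^*(V^{\otimes w})$ has cohomology only in degree $wa$. It also vanishes in degrees less than $a$, because $V$ does.

On $\Delta^{\le m}$ we have $C\simeq V[d]$, and $F$ depends only on the restriction to $\Delta^{\le m}$. Therefore
$$\Phi(w)\simeq F(C^{\otimes w})[k]\simeq F(V^{\otimes w})[wd+k],$$
where $F$ is now formed in $D(\mathbb F_p)$. The object $F(V^{\otimes w})$ is the cochain complex
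$$N^a(V^{\otimes w})\to\dots\to N^m(V^{\otimes w}).$$
Its cohomology can be nonzero only in degrees $m$ and $wa$. So $\Phi(w)$ can have homotopy only in the degrees
$$wd+k-m=(w-1)d-\ell\qquad\text{and}\qquad wd+k-wa=-(w-1)k .$$
The first is at most $w-3$ by (2). The second is at most $-1\le w-3$.

**Step 4: $\pi_0\lim_{\mathcal E_p}\Phi=0$.**

Let $\Pi_w$ be the poset of partitions of a $w$-element set other than the discrete and indiscrete ones. Its nerve is a wedge of $(w-3)$-spheres for $w\ge3$ [Bj], and is empty for $w=2$. So the cofiber $\Theta_w$ of $|\Pi_w|_+\to S^0$ is a wedge of $(w-2)$-spheres.

The fiber of $\lim_{\mathcal E_w}\Phi\to\lim_{\mathcal E_{w-1}}\Phi$ is the spectrum of maps to $\Phi$ from the suspension spectrum of the diagram
$$\operatorname{cofib}\big((\operatorname{Lan}_{\mathcal E_{w-1}\to\mathcal E_w}*)_+\to S^0\big).$$
This diagram is trivial on $\mathcal E_{w-1}$. Its value on a $w$-element set $S$ is $\Theta_w$, because $(\mathcal E_{w-1})_{/S}$ is equivalent to $\Pi_w$. There are no morphisms in $\mathcal E$ from a set to a smaller set, so the diagram is left Kan extended from $B\Sigma_w$. The fiber is therefore
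$$\operatorname{map}(\Sigma^\infty\Theta_w,\Phi(w))^{h\Sigma_w}.$$

By Step 3, for $2\le w\le p$ this mapping spectrum has homotopy only in negative degrees. Taking homotopy fixed points preserves that property. By induction on $w$, the spectrum $\lim_{\mathcal E_p}\Phi$ has homotopy only in negative degrees.

This contradicts $\delta\ne0$. ∎

### Proof of Theorem B(2)

This is a variant of the cup product observation in [MS]. Let $K_\bullet$ be the simplicial set $(\Delta^a/\partial\Delta^a)^2$. Its $n$-skeleton is a point, and its dimension is $2a\le m$. For a pointed space $Z$, the cosimplicial space $Z^{K_\bullet}$ therefore satisfies
$$F(Z^{K_\bullet})\simeq\operatorname{Map}_*(S^a\times S^a,Z).$$

Let $\mu\colon K(\mathbb F_p,a)^2\to K(\mathbb F_p,2a)$ represent the cup product. It is null on the wedge. The inclusion of a wedge in a product has a section after looping, so $\Omega\mu$ is null.

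Suppose $F\simeq G\circ\Omega$. Then $G(*)\simeq F(*)\simeq*$, so $F(\mu^{K_\bullet})$ is null. But on $\pi_0$ this map is the cup product
$$H^a(S^a\times S^a;\mathbb F_p)^2\to H^{2a}(S^a\times S^a;\mathbb F_p),$$
which is nonzero. ∎

## 6. An explicit integral delooping

Let $m\le2n+1$ and $\kappa=2n-m+2=m-2\ell$. Regard $\Delta^{[m]}$ as the standard simplex in the hyperplane $\sum x_i=1$ of $\mathbb R^{m+1}$. In that hyperplane, consider the affine subspace
$$\Lambda=\Big\{(f(0),\dots,f(m)) : f\in\mathbb R[t],\ \deg f\le2\ell,\ \textstyle\sum_if(i)=1\Big\}.$$
It has dimension $2\ell$ and codimension $\kappa$. Its intersection with the simplex is dual to a cyclic polytope, and the proof below uses the classical argument that cyclic polytopes are neighborly [Ga]. Define
$$A(\sigma)=(\Lambda\cap\Delta^\sigma)/(\Lambda\cap\operatorname{sk}_n\Delta^\sigma),$$
with the convention $K/\varnothing=K_+$.

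**Proposition 6.1.** *There is an equivalence of diagrams $T\simeq\Sigma^\kappa A$. Hence in the theorem of [MS] one may take $G(X)=\{A,\widetilde X\}$.*

*Proof.* First, $\Lambda$ is transverse to every face $\Delta^\sigma$ that it meets. Let $f$ give a point of the intersection. It is a nonzero polynomial vanishing on $[m]\setminus\sigma$, so that set has at most $2\ell$ elements. By interpolation, any values on $[m]\setminus\sigma$ are taken by a polynomial of degree at most $2\ell$. Adding a multiple of $f$ makes the sum of all its values on $[m]$ equal to $1$. Thus $\Lambda\to\mathbb R^{[m]\setminus\sigma}$ is surjective, which is the required transversality.

Second, $\Lambda$ meets the interior of every face with $|\sigma|\ge n+2$. A positive multiple of $\prod_{i\notin\sigma}(t-i)^2$ gives such a point. So $A$ has one cell of dimension $|\sigma|-1-\kappa$ at each such $\sigma$, and no other cells.

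Choose an affine surjection $\pi$ from the hyperplane to $\mathbb R^\kappa$ with zero set $\Lambda$. Over a neighborhood of $0$, its restriction to the simplex is proper and is a submersion on each open face. By Thom's first isotopy lemma [Ma], for a small closed disk $D$ about $0$ there is a homeomorphism
$$\pi^{-1}(D)\cap\Delta^{[m]}\cong(\Lambda\cap\Delta^{[m]})\times D$$
over $D$ that respects all faces.

Collapsing the complement of $\pi^{-1}(\operatorname{int}D)$ now defines a map $T(\sigma)\to A(\sigma)\wedge(D/\partial D)$, natural in $\sigma$. It sends each cell to the corresponding product cell with degree $\pm1$. So it is a homology isomorphism. Both sides have cells only in dimensions at least $a\ge2$, so it is an equivalence. The last assertion follows from Lemma 2.1. ∎

## References

[Ad] J. F. Adams, *The sphere, considered as an H-space mod p*, Quart. J. Math. 12 (1961), 52–60.

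[ADL] G. Arone, W. Dwyer and K. Lesh, *Loop structures in Taylor towers*, Algebr. Geom. Topol. 8 (2008), 173–210.

[AM] G. Arone and M. Mahowald, *The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres*, Invent. Math. 135 (1999), 743–788.

[BH] I. Berstein and P. Hilton, *On suspensions and comultiplications*, Topology 2 (1963), 73–82.

[Bj] A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980), 159–183.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[Ga] D. Gale, *Neighborly and cyclic polytopes*, Proc. Sympos. Pure Math. 7 (1963), 225–232.

[He] G. Heuts, *Goodwillie approximations to higher categories*, Mem. Amer. Math. Soc. 272 (2021); arXiv:1510.03304.

[Hi] P. Hilton, *On the homotopy groups of the union of spheres*, J. London Math. Soc. 30 (1955), 154–172.

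[Ja] I. M. James, *Reduced product spaces*, Ann. of Math. 62 (1955), 170–197; *On the suspension triad*, Ann. of Math. 63 (1956), 191–247.

[Kl] J. R. Klein, *Moduli of suspension spectra*, Trans. Amer. Math. Soc. 357 (2005), 489–507.

[Lu] J. Lurie, *Higher Algebra*, 2017.

[Ma] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012), 475–506.

[MS] A. Mathew and V. Stojanoska, *Fibers of partial totalizations of a pointed cosimplicial space*, Proc. Amer. Math. Soc. 144 (2016), 445–458; arXiv:1408.1665.

[Ne] M. Nervo, *Metastable homotopy theory via Tate coalgebras*, arXiv:2609.31274.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[Sn] V. Snaith, *A stable decomposition of $\Omega^nS^nX$*, J. London Math. Soc. (2) 7 (1974), 577–583.

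[SW] P. Selick and J. Wu, *On natural coalgebra decompositions of tensor algebras and loop suspensions*, Mem. Amer. Math. Soc. 148 (2000).
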